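\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\p{\partial}
\def\d{\delta}
\def\e{\varepsilon}
\def\o{\omega}
\def\bo{\bar\omega}
\def\sM{\mathsf{M}}
\def\bU{\mathbf{U}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\rP{\mathrm{P}}
\def\TV{\mathrm{TV}}
\def\ac{\mathrm{ac}}
\def\sg{\mathrm{sing}}
\def\dd{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[Global entropy solutions of the dusty gas equations]
{Global entropy solutions of the one-dimensional dusty gas equations
for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

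\begin{document}

\begin{abstract}
The dusty gas equations couple the isentropic Euler system to a pressureless
fluid through a drag force. The gas forms shocks and the dust forms point
masses, after which the drag is the product of a discontinuous function and a
measure. We observe that, for drag proportional to the gas density, the dust
obeys the alignment model with adaptive communication strength studied by
Shvydkoy and Teolis, with the gas density as the strength. The conservation law
of that model puts the coupled system in divergence form. Using it, we prove
global existence of entropy solutions in one dimension for every $\gamma>1$,
every bounded initial state of the gas, and every compactly supported dust
measure with bounded velocity. The gas stays bounded, uniformly in time if its
mass is finite. We also find the exact threshold for the formation of point
masses. It depends only on the initial data and is unaffected by shocks or
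vacuum in the gas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A gas carrying a cloud of small heavy particles is one of the basic two-phase
flows. It occurs in dusty shock tubes \cite{MG}, in sprays \cite{BD}, and in
protoplanetary discs \cite{YG}. The continuum description of Saffman \cite{Sa}
and Marble \cite{Ma} treats the cloud as a second fluid without pressure. For
an isentropic gas on the line it reads
\begin{equation}\label{DG}\tag{DG}
\begin{cases}
\p_t n+\p_x(nv)=0,\\
\p_t(nv)+\p_x(nv^2+p(n))=\rho n(u-v),\\
\p_t\rho+\p_x(\rho u)=0,\\
\p_t(\rho u)+\p_x(\rho u^2)=\rho n(v-u).
\end{cases}
\end{equation}
Here $n,v$ are the density and velocity of the gas, $\rho,u$ are those of the
dust, and
\[
p(n)=\frac{\theta^2}{\gamma}n^\gamma,\qquad \gamma>1,\qquad
\theta=\frac{\gamma-1}2 .
\]
The drag on a particle is taken proportional to the density of the gas around
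it. Other positive constants in the pressure and in the drag can be removed by
scaling.

Without drag, both halves of \eqref{DG} have a large-data theory. Bounded
entropy solutions for the gas were constructed by DiPerna \cite{Di}, Ding, Chen
and Luo \cite{DCL}, and Lions, Perthame, Souganidis and Tadmor \cite{LPT,LPS}.
The dust is described by sticky particles \cite{ERS,BG,HW,NS}, also in the
presence of various forces \cite{BGSW,LT,LT3,DMN}. The two theories do not
combine directly. In the first, $n$ and $v$ are defined only almost everywhere.
In the second, $\rho$ concentrates on curves. Worse, a point mass of dust makes
the gas jump exactly on the curve that carries it. Thus $\rho n(u-v)$ has no
evident meaning, and as an unbounded source it destroys the invariant regions
on which the theory of the gas rests.

Earlier results avoid at least one of these difficulties. When the particles
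obey a Vlasov equation, so that their trajectories cross freely, local smooth
solutions were obtained by Baranger and Desvillettes \cite{BD} and global
bounded entropy solutions in 1D by Cao and Jiang \cite{CJ}. In both works the
particle distribution is a function. Viscous carriers are studied in
\cite{CK,LS,Da}, among many others. A single point particle in a Burgers fluid
is treated in \cite{LST,ALST}. For a point particle in an Euler gas, Aguillon
\cite{Ag} solved the Riemann problem, and Borsche, Colombo and Garavello
\cite{BCG} studied a related model in a perturbative $BV$ setting. To our
knowledge, global existence for \eqref{DG} with large data has remained open,
even when the dust is one particle.

The purpose of this paper is to solve this problem for dust of finite mass, and
to determine exactly which data produce point masses. We first explain where
the necessary structure comes from.

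\subsection{The gas density as an adaptive strength}

In the hydrodynamics of flocking one considers the velocity equation
\[
\p_tu+u\p_xu=\mathrm s\,([u]-u),
\]
where $[u]$ is an averaged velocity and $\mathrm s\geq0$ is a communication
strength. The idea of the $\mathrm s$-model, proposed in \cite{S} and developed
by Shvydkoy and Teolis \cite{ST0,ST}, is to make the strength a separate unknown
governed by
\[
\p_t\mathrm s+\p_x(\mathrm s[u])=0 .
\]
Then $e=\p_xu+\mathrm s$ satisfies $\p_te+\p_x(ue)=0$, a law first found for
the Cucker--Smale protocol in \cite{CCTT}.

The computation does not use how $[u]$ is produced. In particular it applies to
\eqref{DG}, with $\mathrm s=n$ and $[u]=v$. The averaged velocity is now
discontinuous, so we use the law in integrated form. Define the Lipschitz
function $N$ by
\begin{equation}\label{e:N}
\p_xN=n,\qquad \p_tN=-nv,\qquad N(0,x)=N_0(x):=\int_0^xn_0\dd y .
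\end{equation}
For smooth solutions, $\o=u+N$ is constant along the dust trajectories, and the
drag is a divergence:
\[
\rho n(u-v)=\rho(\p_tN+u\p_xN)=\p_t(\rho N)+\p_x(\rho uN).
\]
Hence \eqref{DG} is equivalent to \eqref{e:N} together with
\begin{equation}\label{e:cons}
\begin{cases}
\p_t(nv-\rho N)+\p_x(nv^2+p(n)-\rho uN)=0,\\
\p_t\rho+\p_x(\rho u)=0,\\
\p_t\big(\rho(u+N)\big)+\p_x\big(\rho u(u+N)\big)=0 .
\end{cases}
\end{equation}
Every term of \eqref{e:cons} makes sense when $\rho$ is a measure. For a single
particle at $X(t)$ the last equation says that
$\ddot X=-\frac{\mathrm d}{\mathrm dt}N(t,X)$. The right side is the flux of gas
mass through the particle. It is the same on both sides, although $n$ and $v$
are not.

\subsection{Entropy solutions and the main results}

Put $h=n^\theta$, and let $\av{\cdot}$ denote the average over $z\in[-1,1]$
against the probability density proportional to $(1-z^2)^{\lambda}$,
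$\lambda=\frac{3-\gamma}{2(\gamma-1)}$. The weak entropy pairs of the gas are
\[
\eta^\psi=n\av{\psi(v+hz)},\qquad q^\psi=n\av{(v+\theta hz)\psi(v+hz)} .
\]
If $\psi$ is convex, then $\eta^\psi$ is a convex function of $\bU=(n,nv)$
\cite{LPT}. The choices $\psi=1$ and $\psi=\xi$ give mass and momentum. The
choice $\psi=\xi^2/2$ gives the energy $E=\frac12nv^2+\frac{p}{\gamma-1}$ and its
flux $Q=v(E+p)$.

We consider initial data such that
\begin{equation}\label{e:data}
\begin{gathered}
n_0,v_0\in L^\infty(\R),\quad n_0\geq0,\quad u_0\in L^\infty(\rho_0),\\
\rho_0\geq 0\text{ is a compactly supported measure of mass }\sM\in(0,\infty).
\end{gathered}
\end{equation}
We write $\rho_t=\rho_t^{\ac}+\rho_t^{\sg}$ for the Lebesgue decomposition.

\begin{definition}\label{d:sol}
Let $n\geq0$, $v$, $u$ be bounded on bounded time intervals, and let $\rho_t$ be
a weakly continuous family of nonnegative measures. We call $(n,v,\rho,u)$ an
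\emph{entropy solution} of \eqref{DG} if the following hold in the sense of
distributions on $[0,\infty)\times\R$, initial data included.
\begin{itemize}
\item[(a)] The equations \eqref{e:N} and \eqref{e:cons} are satisfied.
\item[(b)] For every convex $\psi\in C^2$ and every $T$ there is $C$ such that,
for $t<T$,
\[
\p_t\eta^\psi+\p_xq^\psi\leq n(u-v)\av{\psi'(v+hz)}\rho^{\ac}+C\rho^{\sg}.
\]
\item[(c)] The total energy satisfies
\[
\p_t\big(E+\tfrac12\rho u^2\big)+\p_x\big(Q+\tfrac12\rho u^3\big)
\leq-n(u-v)^2\rho^{\ac}.
\]
\end{itemize}
The solution is \emph{sticky} if $(\rho,u)$ is the limit of sticky particles
moving through the gas $(n,v)$, that is, if it is generated by the flow
$\cS[N]$ of Proposition~\ref{p:flow}.
\end{definition}

Taking $\psi=\pm\xi$ in (b), we see that wherever the dust has a density the
equations \eqref{DG} hold as written, with the usual entropy inequalities.
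Sticky solutions also satisfy the Oleinik condition \eqref{e:ol} below.

\begin{theorem}[Global existence]\label{t:main}
For every $\gamma>1$ and all data \eqref{e:data}, the system \eqref{DG} has a
global sticky entropy solution. It satisfies
\[
\|v(t)\|_\infty+\|n(t)\|_\infty^\theta+\|u(t)\|_{L^\infty(\rho_t)}\leq C(1+t)^3
\]
for a.e.\ $t$, where $C$ depends only on $\gamma$ and the data. If in addition
$n_0\in L^1(\R)$, the left side is bounded uniformly in time.
\end{theorem}

There is no smallness or $BV$ assumption, and vacuum is allowed in both phases.
The choice $\rho_0=\sM\d_{x_0}$ gives global existence for a free point particle
in an Euler gas.

\begin{theorem}[Critical threshold]\label{t:thr}
Let $\rho_0$ be absolutely continuous, and consider any sticky entropy solution
with data \eqref{e:data}.
\begin{itemize}
\item[(i)] If $u_0+N_0$ is nondecreasing on a set of full $\rho_0$-measure, then
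$\rho_t$ is absolutely continuous for all $t$. Moreover
$\|\rho_t\|_\infty\leq e^{Lt}\|\rho_0\|_\infty$, where
$L=\|n\|_{L^\infty((0,t)\times\R)}$.
\item[(ii)] Otherwise $\rho_t$ has an atom for all large $t$. If
$\p_xu_0+n_0\leq-c<0$ on an interval of positive dust mass, then $\rho_t$ has an
atom for all $t>1/c$.
\end{itemize}
\end{theorem}

So the threshold $e_0\geq0$ of the $\mathrm s$-model survives when the strength
is a compressible gas with shocks. For example, a diffuse cloud that is
initially at rest never collapses, however strong the shocks that hit it.

\begin{remark}
We do not prove uniqueness, which is not known for large bounded data even in
the absence of dust. The isothermal case $\gamma=1$ and clouds of infinite mass
are not covered.
\end{remark}

\subsection{Outline}

In Section~\ref{s:dust} we construct the dust flow in a given gas. The
construction follows Brenier and Grenier \cite{BG}, Natile and Savar\'e
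\cite{NS}, and the adaptations to alignment by Leslie and Tan \cite{LT} and
Galtung \cite{Ga}. We add a stability estimate in total variation, which later
identifies the source terms in (b) and (c). In Section~\ref{s:reg} we solve a
regularized system. Like the microscopic model of \cite{ST}, it couples
particles to a continuum strength carried by a Favre-averaged velocity, and so
it keeps the conservation of $\o$ exactly.

Section~\ref{s:bounds} contains the uniform bounds. The conservation of $\o$
controls the speed of the dust. The gas is then confined to an invariant region
that is shifted by the cumulative dust mass. Space-dependent invariant regions
go back to work on nozzle flow, see \cite{Ts}, and primitives of the densities
have been used to bound solutions of kinetic fluid--particle models in
\cite{CJ,LS}. We obtain the region from entropy inequalities, in the spirit of
\cite{LPT}, with constants that do not see how concentrated the dust is.
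Theorems~\ref{t:main} and \ref{t:thr} are proved in Sections~\ref{s:limit} and
\ref{s:thr}.

\subsection{Assumptions and Notation}

We set $v=0$ where $n=0$. The set $\Sigma_K=\{\bU:|v|+h\leq K\}$ is compact and
convex, and $E$ is strictly convex on it. We use two results on the isentropic
Euler system, valid for all $\gamma>1$ by \cite{Di,DCL,LPT,LPS}.

\begin{itemize}
\item[(E1)] For measurable data with values in $\Sigma_K$, the system without
drag has a global solution with values in $\Sigma_K$ such that
$\p_t\eta^\psi+\p_xq^\psi\leq0$, initial data included, for all convex
$\psi\in C^2$.
\item[(E2)] Let $\bU^k$ take values in $\Sigma_K$. Suppose that for every convex
$\psi\in C^2$ we have $\p_t\eta^\psi(\bU^k)+\p_xq^\psi(\bU^k)\leq\mu^k_\psi$,
where the measures $\mu^k_\psi$ are locally bounded uniformly in $k$. Then a
subsequence of $\bU^k$ converges a.e.
\end{itemize}
Statement (E2) is the compensated compactness theorem. Its usual hypothesis,
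compactness of the entropy productions in $H^{-1}_{\rm loc}$, follows from ours
by Murat's lemma \cite{Mu}, since every $C^2$ function is a difference of convex
ones.

The dust is labelled by $m\in I=(0,\sM)$. Let $X_0:I\to\R$ be the nondecreasing
map that pushes Lebesgue measure to $\rho_0$, and let
\[
\o_0=(u_0+N_0)\circ X_0\in L^\infty(I).
\]
For a nondecreasing $X:I\to\R$, a \emph{flat} is a maximal open interval on
which $X$ is constant. We denote by $\rP_X$ the orthogonal projection in
$L^2(I)$ onto functions of $X$. It replaces a function by its mean on each flat.
We write $\p_mX$ for the a.e.\ derivative, and recall that
\begin{equation}\label{e:area}
\int_Ig(X)\,\p_mX\dd m\leq\int_\R g\dd x\qquad\text{for Borel }g\geq0 .
\end{equation}
The images under $X$ of Lebesgue measure on $\{\p_mX>0\}$ and on $\{\p_mX=0\}$
are the absolutely continuous and the singular part of $X_\#\mathrm dm$.

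\section{Dust Dynamics for a Given Strength}\label{s:dust}

In this section a \emph{potential} is any Lipschitz function $N$ on
$[0,T]\times\R$ with $0\leq\p_xN\leq L$. The data $X_0,\o_0$ are the same for all
potentials, so the initial velocity is $\o_0-N(0,X_0)$.

\subsection{Finitely many particles}

Take masses $m_1,\dots,m_\ell>0$ with sum $\sM$, positions
$X_1(0)\leq\dots\leq X_\ell(0)$, and numbers $\o_i$ that agree for particles at
the same initial position. A \emph{cluster} is a maximal group of particles at
one point. Let $\bo_i(t)$ be the mass-weighted mean of the $\o_j$ over the
cluster of $i$. The particles move by
\begin{equation}\label{e:ode}
\dot X_i=V_i:=\bo_i-N(t,X_i),
\end{equation}
and clusters merge when they meet. There are finitely many mergers and each
conserves momentum, so the motion is well defined on $[0,T]$. Positions and
velocities are bounded in terms of $\max|X_i(0)|$, $\max|\o_i|$, $T$ and $N$. We
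identify vectors with step functions on $I$. Set
\[
\Theta_i=\sum_{j\leq i}m_j(\o_j-\bo_j),\qquad\text{so that}\qquad
\bo_i=\o_i-\frac{\Theta_i-\Theta_{i-1}}{m_i}.
\]
Note that $\Theta_0=\Theta_\ell=0$, and that $\Theta_i=0$ whenever
$X_i<X_{i+1}$.

\begin{lemma}[Barycentric and Oleinik inequalities]\label{l:bar}
We have $\Theta_i\geq0$, and
\[
V_j-V_i\leq(L+1/t)(X_j-X_i)\qquad\text{for }i<j,\ t>0 .
\]
\end{lemma}

\begin{proof}
Initially $\Theta=0$, and $\Theta$ changes only at mergers. When a gap closes
its derivative is nonpositive, and the $N$-terms in \eqref{e:ode} coincide.
Hence the values of $\bo$ on the merging clusters are nonincreasing from left to
right. Replacing them by their mean can only increase $\Theta$.

Let the gap $d=X_{i+1}-X_i$ be open at time $t$, and put
$\Delta=\bo_{i+1}(t)-\bo_i(t)$. At a time $t'<t$, the cluster of $i$ is a final
segment of its cluster at time $t$. Since $\Theta(t)\geq0$, this gives
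$\bo_i(t')\leq\bo_i(t)$. Likewise $\bo_{i+1}(t')\geq\bo_{i+1}(t)$. Thus
$\dot d\geq\Delta-Ld$ on $(0,t)$, and
\[
\Delta\leq\frac{L}{1-e^{-Lt}}\,d(t)\leq(L+1/t)\,d(t).
\]
Now sum over the gaps and use that $N$ is nondecreasing.
\end{proof}

\begin{lemma}[Stability]\label{l:stab}
Let $X^1,X^2$ be two motions with the same masses, with potentials $N^1,N^2$,
and with values in $[-R,R]$. Put $Y=X^1-X^2$. For $2\leq r\leq\infty$,
\begin{equation}\label{e:Lr}
\|Y(t)\|_{L^r}\leq\|Y(0)\|_{L^r}+t\|\o^1-\o^2\|_{L^r}
+t\,\sM^{1/r}\|N^1-N^2\|_\infty .
\end{equation}
If the data coincide, then for every smooth function $0\leq\tilde s(t,x)\leq L$,
\begin{equation}\label{e:TV}
\TV(Y(t))\leq e^{Lt}\int_0^t\Big(\sum_{k=1,2}\|\p_xN^k-\tilde s\|_{L^1}
+\|\p_x\tilde s\|_{L^1}\|Y\|_\infty\Big)\dd t' .
\end{equation}
All norms in $x$ are taken over $[-R,R]$.
\end{lemma}

\begin{proof}
Put $Z=\Theta^1-\Theta^2$, $D_i=Y_{i+1}-Y_i$ and
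$f_i=N^1(t,X_i^1)-N^2(t,X_i^2)$. Then
\[
\dot Y_i=\o_i^1-\o_i^2-f_i-\frac{Z_i-Z_{i-1}}{m_i}.
\]
If $Z_i>0$, then $\Theta^1_i>0$, so $X^1_{i+1}=X^1_i$ and $D_i\leq0$. By
symmetry,
\begin{equation}\label{e:sign}
Z_iD_i\leq0 .
\end{equation}
Multiply the equation by $m_ig(Y_i)$, where $g(y)=|y|^{r-2}y$, and sum. The last
term contributes $\sum Z_i(g(Y_{i+1})-g(Y_i))\leq0$. The part
$N^1(t,X^1_i)-N^1(t,X^2_i)$ of $f_i$ has the sign of $Y_i$. This proves
\eqref{e:Lr} for finite $r$, and we may let $r\to\infty$.

For \eqref{e:TV} we use a Kato-type argument. Let $\mathrm{Sign}$ be the sign
graph, with $\mathrm{Sign}(0)=[-1,1]$. By \eqref{e:sign} we can choose
$\sigma_i\in\mathrm{Sign}(D_i)\cap\mathrm{Sign}(-Z_i)$, and we set
$\sigma_0=\sigma_\ell=0$. For a.e.\ $t$ we have
$\frac{\mathrm d}{\mathrm dt}|D_i|=\sigma_i\dot D_i$. Summing by parts,
\[
\frac{\mathrm d}{\mathrm dt}\sum_i|D_i|\leq\TV(f)
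+\sum_{i=1}^\ell\frac{(\sigma_i-\sigma_{i-1})(Z_i-Z_{i-1})}{m_i}\leq\TV(f).
\]
Let $\p_x\tilde N=\tilde s$. Since $X^k$ is monotone,
$\TV((N^k-\tilde N)(t,X^k))\leq\|\p_xN^k-\tilde s\|_{L^1}$. The rest of $f$ is
\[
\tilde N(t,X^1)-\tilde N(t,X^2)=aY,\qquad
a=\int_0^1\tilde s\big(t,\kappa X^1+(1-\kappa)X^2\big)\dd\kappa .
\]
Here $0\leq a\leq L$ and, again by monotonicity,
$\TV(a)\leq\|\p_x\tilde s\|_{L^1}$. Therefore
$\TV(aY)\leq L\,\TV(Y)+\|\p_x\tilde s\|_{L^1}\|Y\|_\infty$, and Gr\"onwall's
lemma gives \eqref{e:TV}.
\end{proof}

\subsection{The sticky flow}

Partition $I$ by the preimages under $X_0$ of the dyadic intervals of length
$2^{-k}$. Let $X_0^k,\o_0^k$ be the cell averages of $X_0,\o_0$. Then
$X_0^k\to X_0$ uniformly. Also $\o_0^k\to\o_0$ in $L^2$ by martingale
convergence, because $\o_0$ is a function of $X_0$.

\begin{proposition}\label{p:flow}
For every potential $N$, the particle motions with data $X_0^k,\o_0^k$ converge
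in $C([0,T];L^2(I))$ to a limit $X=\cS[N]$. It is bounded, nondecreasing in $m$,
and Lipschitz in $t$. Put $V=\p_tX$ and $\rho_t=X(t)_\#\mathrm dm$.
\begin{itemize}
\item[(i)] For a.e.\ $t$,
\begin{equation}\label{e:proj}
\bo:=V+N(t,X)=\rP_{X(t)}\o_0,\qquad
\Theta(t,m):=\int_0^m(\o_0-\bo)\dd m'\geq0 .
\end{equation}
In particular $V=u(t,X)$ for some bounded $u$. The pair $(\rho,u)$ solves the
last two equations of \eqref{e:cons}, and
\begin{equation}\label{e:ol}
u(t,y)-u(t,x)\leq(L+1/t)(y-x)\qquad\text{for $\rho_t$-a.e. }x<y .
\end{equation}
A flat of $X(t')$, $t'>0$, is contained in a flat of $X(t)$ for all $t>t'$.
\item[(ii)] Let $N^k\to N$ locally uniformly, with uniform Lipschitz bounds, and
let $X^k=\cS[N^k]$. Then $X^k\to X$ in $L^\infty$ and $V^k\to V$ in
$L^2((0,T)\times I)$. If also $\p_xN^k\to\p_xN$ in $L^1_{\rm loc}$, then
$\p_mX^k\to\p_mX$ in $L^1((0,T)\times I)$.
\end{itemize}
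\end{proposition}

\begin{proof}
The partitions are nested, so two approximations can be viewed as having the
same masses. By \eqref{e:Lr} with $r=2$ they form a Cauchy sequence.

We next prove a closure property. Suppose that $X^k\to X$ in $C([0,T];L^2)$,
that the $X^k$ are monotone with uniformly bounded positions and velocities, and
that
\[
\bo^k:=\p_tX^k+N^k(t,X^k)=\rP_{X^k(t)}\o_0^k ,
\]
where $\o_0^k\to\o_0$ in $L^2$ and $N^k\to N$ locally uniformly. We claim that
$\bo=\rP_X\o_0$ and that $\bo^k\to\bo$ strongly in $L^2((0,T)\times I)$.

Weak convergence is clear. Passing to the limit in
$\iint(\bo^k-\o_0^k)g(t,X^k)=0$ for continuous $g$, we get
$\rP_X\bo=\rP_X\o_0$ for a.e.\ $t$. Let $t$ be a time at which $X$ is
differentiable in $L^2$. On a flat of $X(t)$, the quotient $(X(t+\e)-X(t))/\e$
is nondecreasing for $\e>0$ and nonincreasing for $\e<0$. So $V(t)$ is constant
there, and $\bo=\rP_X\bo=\rP_X\o_0$. Finally
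\[
\|\bo^k\|^2=(\bo^k,\o_0^k)\longrightarrow(\bo,\o_0)=\|\bo\|^2 ,
\]
which proves the claim.

Apply this to the particle approximations. Together with Lemma~\ref{l:bar} it
gives \eqref{e:proj} and \eqref{e:ol}. Flats persist by \eqref{e:ol} and
Gr\"onwall's lemma. For a test function $\zeta$,
\[
\frac{\mathrm d}{\mathrm dt}\int_I\zeta(t,X)\,\o_0\dd m
=\int_I(\p_t\zeta+u\p_x\zeta)(t,X)\,\o_0\dd m .
\]
By \eqref{e:proj} we may replace $\o_0$ by $(u+N)(t,X)$ in both integrals. This
is the last equation of \eqref{e:cons}. The continuity equation is the same
identity with $\o_0$ replaced by $1$.

The bounds \eqref{e:Lr} with $r=\infty$ and \eqref{e:TV} pass to the flows
$\cS[N^1]$ and $\cS[N^2]$ by lower semicontinuity. The first bound and the
closure property give the first assertion of (ii). For the second, fix
$\tilde s$ in \eqref{e:TV} and let $k\to\infty$:
\[
\limsup_k\,\sup_t\TV(X^k(t)-X(t))\leq2e^{LT}
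\|\p_xN-\tilde s\|_{L^1((0,T)\times(-R,R))}.
\]
The right side can be made arbitrarily small.
\end{proof}

\section{The Regularized Model}\label{s:reg}

Fix $0<\d\leq1$ and an even smooth probability density $\phi=\phi_\d$ supported
in $[-\d,\d]$. Write $\rho_\d=\phi*\rho$ and $j_\d=\phi*(\rho u)$. We consider
\begin{equation}\label{e:reg}
\begin{cases}
\p_tn+\p_x(nv)=0,\\
\p_t(nv)+\p_x(nv^2+p(n))=n(j_\d-v\rho_\d),\\
X=\cS[\phi*N],
\end{cases}
\end{equation}
with $N$ given by \eqref{e:N}. The strength seen by the dust is $\phi*n$, and it
is carried by the Favre velocity $\phi*(nv)/\phi*n$. The initial velocity of the
dust differs from $u_0$ by at most $\d\|n_0\|_\infty$.

\begin{lemma}[Maximum principle and energy]\label{l:en}
Let $n\geq0$ and $v$ be bounded and satisfy \eqref{e:N}, and let
$X=\cS[\phi*N]$. Then $|V|\leq\max\{\|V(0)\|_\infty,\|v\|_\infty\}$ and, initial
data included,
\begin{equation}\label{e:dusten}
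\p_t(\tfrac12\rho u^2)+\p_x(\tfrac12\rho u^3)
\leq\rho u\,\big(\phi*(nv)-u\,\phi*n\big).
\end{equation}
\end{lemma}

\begin{proof}
Between mergers, differentiating \eqref{e:ode} gives
\[
\dot V_i=\int\phi(x-X_i)\,n\,(v-V_i)\dd x .
\]
Mergers average the velocities and decrease the kinetic energy. So both
statements hold for particles. They pass to the limit because the velocities
converge strongly and the right side of \eqref{e:dusten} has coefficients that
are continuous in $x$.
\end{proof}

\begin{proposition}\label{p:reg}
The system \eqref{e:reg} has a global solution with $n,v$ bounded on bounded
time intervals and such that, for all convex $\psi\in C^2$ and initial data
included,
\begin{equation}\label{e:entreg}
\p_t\eta^\psi+\p_xq^\psi\leq n(j_\d-v\rho_\d)\av{\psi'(v+hz)} .
\end{equation}
\end{proposition}

\begin{proof}
We use time splitting. Let $t_k=k\tau$, where $\tau\sM\|\phi\|_\infty\leq1$. On
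$[t_k,t_{k+1})$ let the gas evolve without drag by (E1). This determines $N$,
and hence $X=\cS[\phi*N]$, up to time $t_{k+1}$. Let $(n,nv^-)$ be the weak
limit of $\bU(t)$ as $t\uparrow t_{k+1}$. Restart the gas from $(n,nv^+)$, where
\[
v^+=v^-+\int_{t_k}^{t_{k+1}}(j_\d-v^-\rho_\d)\dd t .
\]
The density is not changed, so \eqref{e:N} holds for all times.

Suppose that before $t_{k+1}$ the gas takes values in $\Sigma_{B_k}$, with
$B_k\geq\|V(0)\|_\infty$. Then $|V|\leq B_k$ by Lemma~\ref{l:en}. Since
$0\leq\int_{t_k}^{t_{k+1}}\rho_\d\dd t\leq\tau\sM\|\phi\|_\infty\leq1$, we may
take $B_{k+1}=(1+\tau\sM\|\phi\|_\infty)B_k$. Thus the approximations $\bU^\tau$
are bounded on $[0,T]$ uniformly in $\tau$.

Let $\hat\bU^\tau(t)=\bU^\tau(t_{k+1}-)$ for $t\in(t_k,t_{k+1})$. By convexity,
the entropy of this weak limit is at most the limit of the entropies. Taylor's
formula at each restart then gives
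\begin{equation}\label{e:split}
\p_t\eta^\psi+\p_xq^\psi\leq\sum_k\d_{t=t_{k+1}}\Big(\int_{t_k}^{t_{k+1}}
\hat n(j_\d-\hat v\rho_\d)\big\langle\psi'(\hat v+\hat hz)\big\rangle\dd t
+O(\tau^2)\Big).
\end{equation}
By (E2) and a diagonal argument, $\bU^\tau\to\bU$ a.e.\ along a subsequence, and
$N^\tau\to N$ locally uniformly. By Proposition~\ref{p:flow}(ii) the dust
converges to $\cS[\phi*N]$, and $\rho_\d$, $j_\d$ converge in $L^1_{\rm loc}$.

It remains to show that $\hat\bU^\tau\to\bU$ in measure. For
$0\leq\zeta\in C^1_c(\R)$ and a.e.\ $t$, the conservation laws and the energy
inequality on one time step give
\[
\Big|\int\zeta(\hat\bU^\tau-\bU^\tau)\dd x\Big|\leq C\tau,\qquad
\int\zeta E(\hat\bU^\tau)\dd x\leq\int\zeta E(\bU^\tau)\dd x+C\tau .
\]
So any Young measure generated by $\hat\bU^\tau$ has barycenter $\bU$ and gives
equality in Jensen's inequality for $E$. By strict convexity it is a Dirac mass.
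Now \eqref{e:split} yields \eqref{e:entreg}, and the choices $\psi=\pm1,\pm\xi$
give the equations.
\end{proof}

\section{Uniform Bounds}\label{s:bounds}

The bounds just obtained degenerate as $\d\to0$. In this section we replace them
by bounds independent of $\d$. We fix a solution from Proposition~\ref{p:reg},
and $C$ denotes constants that depend only on $\gamma$ and the data. Let
\[
M(t,x)=\int_{-\infty}^x\rho_\d\dd y\in[0,\sM],\qquad
K_0=\big\||v_0|+n_0^\theta\big\|_\infty+\sM .
\]
We measure the velocity of the gas relative to $M$. For $K\geq K_0$ define
\[
\psi_K(\xi)=\tfrac12(|\xi|-K)_+^2,\qquad \xi=v-M+hz,\qquad
H_K=n\av{\psi_K(\xi)} .
\]
Then $H_K=0$ at $t=0$. We will use that the function
\begin{equation}\label{e:even}
a\mapsto\av{\psi_K(a+hz)}\quad\text{is even and convex.}
\end{equation}

\begin{lemma}[Shifted entropy inequality]\label{l:shift}
For a.e.\ $t$,
\[
\int H_K(t)\dd x\leq-\int_0^t\!\!\int_I\!\int\phi(x-X)\,n
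\av{\psi_K'(\xi)\big(\theta hz+2(v-V)\big)}\dd x\dd m\dd t' .
\]
\end{lemma}

\begin{proof}
By approximation, \eqref{e:entreg} holds for $\psi=\psi_K(\cdot-\mu)$,
$\mu\in\R$. Test it with $\zeta(t,x)\varrho(\mu-M(t,x))$, where $\zeta\geq0$ and
$\varrho$ is a mollifier. Integrate in $\mu$, move the derivative off
$\varrho$, and let $\varrho$ tend to the Dirac mass. With
$G_K=n\av{(v+\theta hz)\psi_K(\xi)}$ we obtain
\[
\p_tH_K+\p_xG_K\leq n\av{\psi_K'(\xi)
\big(j_\d-v\rho_\d-\p_tM-(v+\theta hz)\p_xM\big)} .
\]
Since $\p_tM=-j_\d$ and $\p_xM=\rho_\d$, the inner bracket equals
\[
2(j_\d-v\rho_\d)-\theta hz\rho_\d
=-\int_I\phi(x-X)\big(\theta hz+2(v-V)\big)\dd m .
\]
On $[0,T]$ the source is bounded and compactly supported, and
$|G_K|\leq C_{\d,T}H_K$. Test with $e^{-\e|x|}$. Gr\"onwall's lemma bounds
$\int e^{-\e|x|}H_K\dd x$ uniformly in $\e\leq 1$, so the flux term disappears
as $\e\to0$.
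\end{proof}

\begin{lemma}[Speed of the dust]\label{l:speed}
We have $|V|\leq C(1+t)^3$. If $n_0\in L^1$, then
$|V|\leq\|u_0\|_\infty+\|n_0\|_{L^1}$.
\end{lemma}

\begin{proof}
Take $K=K_0$. Then $\psi_K'(\xi)=v+hz-b$ with $|b|\leq2K_0$. By
\eqref{e:dusten},
\[
\int_IV^2(t)\dd m\leq C+2\int_0^t\!\!\int_I\!\int\phi(x-X)\,nV(v-V)
\dd x\dd m\dd t' .
\]
Add this to Lemma~\ref{l:shift}. With $c_\gamma=\theta\av{z^2}>0$, the factor
multiplying $\phi(x-X)$ in the sum is at most
\[
n\Big(-c_\gamma h^2-2(v-V)^2+2K_0\big(\theta h+2|v-V|\big)\Big)
\leq n\big(C-\tfrac12c_\gamma n^{2\theta}\big)\leq C .
\]
Hence $\int H_{K_0}(t)\dd x\leq C(1+t)$.

By \eqref{e:even}, $H_{K_0}\geq n\av{\psi_{K_0}(hz)}\geq n$ once $n$ is large.
So $n\leq C+H_{K_0}$. Also
$|v-M|\leq\av{|\xi|}\leq K_0+\frac12+\av{\psi_{K_0}(\xi)}$. Together these give
$n|v|\leq C(1+H_{K_0})$. Since $\p_tN=-nv$,
\[
\int_x^{x+1}|N(t,y)-N_0(y)|\dd y\leq C(1+t)^2\qquad\text{for all }x .
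\]
The function $N(t,\cdot)$ is nondecreasing and $N_0$ is Lipschitz. Therefore the
same bound holds pointwise for $|N-N_0|$, and then for $|\phi*N-N_0|$.

Now we use the conservation of $\o$. By \eqref{e:proj},
$V=\bo-(\phi*N)(t,X)$ with $|\bo|\leq\|\o_0\|_\infty$. Thus
\[
|\p_tX+N_0(X)|\leq C(1+t)^2 .
\]
As $xN_0(x)\geq0$, this gives $|X|\leq C(1+t)^3$, and then $|V|\leq C(1+t)^3$.

Finally, $|\p_tN|\leq C_{\d,T}\,\p_xN$ on $[0,T]$, so $N(t,x)$ lies between
$N_0(x-C_{\d,T}t)$ and $N_0(x+C_{\d,T}t)$. If $n_0\in L^1$, then $\phi*N$ takes
values in an interval of length $\|n_0\|_{L^1}$, and $\bo$ stays within
$\|u_0\|_\infty$ of the same interval.
\end{proof}

\begin{lemma}[Invariant region]\label{l:inv}
Suppose that $|V|\leq\bar V$ on $[0,T]$. Let $\theta_*=\min\{\theta,2\}$ and
\[
K=\max\Big\{K_0,\ \frac{2}{\theta_*}(\bar V+\sM)\Big\}.
\]
Then $|v-M|+n^\theta\leq K$ a.e.\ on $\{n>0,\ t<T\}$.
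\end{lemma}

\begin{proof}
Write
\[
\theta hz+2(v-V)=\theta_*\xi+(\theta-\theta_*)hz+(2-\theta_*)(v-M)+2(M-V).
\]
We multiply by $\psi_K'(\xi)$ and average. For the first term,
$\xi\psi_K'(\xi)\geq K|\psi_K'(\xi)|$. For the second,
$\av{z\psi_K'(\xi)}\geq0$, because $\psi_K'(\xi)$ is nondecreasing in $z$ and
$\av z=0$. For the third, $(v-M)\av{\psi_K'(\xi)}\geq0$ by \eqref{e:even}.
Therefore
\[
\av{\psi_K'(\xi)\big(\theta hz+2(v-V)\big)}
\geq\big(\theta_*K-2|M-V|\big)\av{|\psi_K'(\xi)|}\geq0 .
\]
By Lemma~\ref{l:shift}, $H_K=0$ a.e. Since the weight in $\av\cdot$ is positive
on $(-1,1)$, this is the assertion.
\end{proof}

\section{The Limit of Pointwise Drag}\label{s:limit}

We now let $\d\to0$ and prove Theorem~\ref{t:main}. Solutions of \eqref{e:reg}
carry a superscript $\d$. By Lemmas~\ref{l:speed} and \ref{l:inv} they obey the
bounds of the theorem uniformly in $\d$. The right side of \eqref{e:entreg} is
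then at most $C\rho^\d_\d$ on $[0,T]$, and $\rho^\d_\d$ has mass $\sM$ at each
time. By (E2), along a subsequence,
\[
\bU^\d\to\bU\ \text{ a.e.},\qquad N^\d\to N\ \text{ locally uniformly},
\]
and $N$ satisfies \eqref{e:N}. It follows that $\phi_\d*N^\d\to N$ locally
uniformly and $\phi_\d*n^\d\to n$ in $L^1_{\rm loc}$. Let $X=\cS[N]$, and let
$(\rho,u)$ be the associated dust. By Proposition~\ref{p:flow}(ii), on every
$(0,T)\times I$,
\begin{equation}\label{e:conv}
X^\d\to X\ \text{in }L^\infty,\qquad V^\d\to V\ \text{in }L^2,\qquad
\p_mX^\d\to\p_mX\ \text{in }L^1 .
\end{equation}

The source terms in (b) and (c) are not divergences, and convergence a.e.\ of
the gas says nothing about its values where $\rho^\d_\d$ concentrates. The last
convergence in \eqref{e:conv} shows that no such concentration hides in
$\rho^{\ac}$.

\begin{lemma}[Limit of the source terms]\label{l:src}
Let $\bU^\d\in\Sigma_K$ and $|V^\d|\leq\bar V$ on $[0,T]$. Let $G$ be continuous
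on $\Sigma_K\times[-\bar V,\bar V]$, and let
$0\leq\zeta\in C_c([0,T)\times\R)$. Then
\begin{multline*}
\limsup_{\d\to0}\iiint\zeta\,\phi_\d(x-X^\d)\,G(\bU^\d,V^\d)\dd x\dd m\dd t\\
\leq\iint\zeta\,G(\bU,u)\dd\rho_t^{\ac}\dd t
+(\max G_+)\iint\zeta\dd\rho_t^{\sg}\dd t .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\cR=\{(t,m):\p_mX>0\}$. The contribution of the complement of $\cR$ is at
most $\max G_+$ times the integral of $(\phi_\d*\zeta)(t,X^\d)$ over that
complement. This converges to the last term in the statement.

For $\e>0$ let $\cR_\e^\d=\{\p_mX>2\e,\ \p_mX^\d>\e\}$. By \eqref{e:conv},
\[
\lim_{\e\to0}\limsup_{\d\to0}|\cR\setminus\cR_\e^\d|=0 .
\]
Let $\tilde\bU$ be continuous, and take $L^1$ norms over a fixed rectangle
containing a neighborhood of all trajectories. Using \eqref{e:area} for $X^\d$
and for $X$, and the uniform convergence of $X^\d$, we get
\begin{multline*}
\iint_{\cR_\e^\d}\int\phi_\d(x-X^\d)\,|\bU^\d(t,x)-\bU(t,X)|\dd x\dd m\dd t\\
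\leq\frac1\e\big(\|\bU^\d-\tilde\bU\|_{L^1}+\|\bU-\tilde\bU\|_{L^1}\big)+o(1).
\end{multline*}
Let $\d\to0$, then $\tilde\bU\to\bU$ in $L^1$, and then $\e\to0$. We find that
the same integral taken over $\cR$ tends to zero. Since $G$ is uniformly
continuous and $V^\d\to V$, the contribution of $\cR$ converges to
\[
\iint_\cR\zeta(t,X)\,G(\bU(t,X),V)\dd m\dd t .
\]
This is the first term in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The bounds are inherited by the limit, and the solution is sticky by
construction. We check Definition~\ref{d:sol}.

(a) The last two equations of \eqref{e:cons} hold by
Proposition~\ref{p:flow}(i). Since $\p_t\rho^\d_\d+\p_xj^\d_\d=0$, the
regularized drag is also a divergence:
\[
n^\d(j^\d_\d-v^\d\rho^\d_\d)=\p_t(\rho^\d_\d N^\d)+\p_x(j^\d_\d N^\d).
\]
By \eqref{e:conv}, $\rho^\d_\d\to\rho$ and $j^\d_\d\to\rho u$ weakly as measures,
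while $N^\d\to N$ locally uniformly. This gives the first equation of
\eqref{e:cons}, together with its initial condition.

(b) Apply Lemma~\ref{l:src} to the right side of \eqref{e:entreg}, with
\[
G(\bU,w)=n(w-v)\av{\psi'(v+hz)} .
\]
This function is continuous up to the vacuum because of the factor $n$.

(c) Add \eqref{e:dusten} to \eqref{e:entreg} with $\psi=\xi^2/2$, and test with
$\zeta\geq0$. In the source of \eqref{e:dusten} we may replace $\zeta(t,X^\d)$ by
$\zeta(t,x)$ at the cost of an error $O(\d)$. The total source is then
\[
-\iiint\zeta\,\phi_\d(x-X^\d)\,n^\d(V^\d-v^\d)^2\dd x\dd m\dd t+O(\d).
\]
Lemma~\ref{l:src} applies with $G=-n(w-v)^2\leq0$. The energy of the dust and
its flux converge by \eqref{e:conv}, and the initial velocities converge
uniformly. This proves (c).
\end{proof}

\section{The Critical Threshold}\label{s:thr}

It remains to prove Theorem~\ref{t:thr}. The argument parallels the analysis of
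clusters for the Euler alignment system in \cite{LT2}. All it uses about the gas
is that $0\leq\p_xN\leq L$.

\begin{proof}[Proof of Theorem~\ref{t:thr}]
(i) The hypothesis says that $\o_0$ is nondecreasing on $I$, and then so are its
cell averages. In the particle approximations every gap satisfies
$\dot d\geq-Ld$, so no merger occurs. In the limit,
\[
X(t,m')-X(t,m)\geq e^{-Lt}\big(X_0(m')-X_0(m)\big)\qquad\text{for a.e. }m<m' .
\]
Hence $\p_mX(t)\geq e^{-Lt}\p_mX_0>0$ a.e., and $\rho_t$ is absolutely
continuous. Since $\p_mX_0\geq1/\|\rho_0\|_\infty$, the bound follows from
\eqref{e:area}.

(ii) Now the primitive of $\o_0$ is not convex. So there are $a<m<b$ in $I$ with
\[
\beta:=\frac1{m-a}\int_a^m\o_0-\frac1{b-m}\int_m^b\o_0>0 .
\]
Consider
\[
D(t)=\frac1{b-m}\int_m^bX(t)-\frac1{m-a}\int_a^mX(t)\geq0 .
\]
Suppose that $m$ does not belong to a flat of $X(t)$. By
Proposition~\ref{p:flow}(i) it belongs to no flat at any time $t'\in(0,t)$. Then
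the indicator of $(0,m)$ is a function of $X(t')$, and \eqref{e:proj} gives
$\Theta(t',m)=0$ for a.e.\ $t'$. Since $\Theta\geq0$ and $N(t',X)$ is
nondecreasing in the label,
\[
\dot D\leq-\beta-\frac{\Theta(t',b)}{b-m}-\frac{\Theta(t',a)}{m-a}\leq-\beta .
\]
Therefore $t\leq D(0)/\beta$. At all later times $m$ belongs to a flat, which
means that $\rho_t$ has an atom.

Finally, suppose that $\p_xu_0+n_0\leq-c$ on an interval of positive dust mass.
Choose $a<m<b$ among the labels that start in this interval. Then $\o_0+cX_0$ is
nonincreasing on $(a,b)$, so $\beta\geq cD(0)$. Also $D(0)>0$, because $\rho_0$
has no atoms. Thus $D(0)/\beta\leq1/c$.
\end{proof}

\end{document}
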